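\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ands}{\quad\mbox{and}\quad}

\begin{document}

\title[A-stability versus algebraic stability]{A-stability versus algebraic stability for general linear methods: Equivalence up to order six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{General linear methods, A-stability, algebraic stability, spectral factorization, determinantal representations}

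\begin{abstract}
Every A-stable polynomial of order $p\leq 6$ is shown to be the stability polynomial of an algebraically stable general linear method of order $p$, with the least possible numbers of values and stages. For each $p\geq 7$ this fails, however many stages are allowed, but a power of the polynomial can always be realized with order $p$. This determines how far the equivalence theorems of G. Dahlquist for one-leg methods and of E. Hairer and H. T\"urke for Runge--Kutta methods extend.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{intro}

Consider a differential equation $y'=f(y)$ on $\BR^n$ and a general linear method with $r$ values and $s$ stages. Such a method is given by real matrices $A$, $U$, $B$, $V$ of sizes $s\times s$, $s\times r$, $r\times s$, $r\times r$. With step size $h$ it takes a column $x$ of $r$ vectors from $\BR^n$ to the column $x^+$ determined by
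\begin{equation}\label{GLM}
Y=Ux+AF,\qquad x^+=Vx+BF,
\end{equation}
where $F_i=hf(Y_i)$ for $i=1,\ldots,s$. For the equation $y'=\lambda y$, and with $z=h\lambda$, a step is multiplication by $M(z)=V+zB(I-zA)^{-1}U$. The eigenvalues of $M(z)$ are roots of the \emph{stability polynomial}
\begin{equation}\label{defPhi}
\Phi(w,z)=\det(I-zA)\det(wI-M(z)).
\end{equation}
This polynomial is real, its degrees in $w$ and $z$ are at most $r$ and $s$, and $\Phi(w,0)$ is monic of degree $r$. Any polynomial with these properties is said to be of \emph{type} $(r,s)$. It is called \emph{A-stable} if
\begin{equation}\label{Astable}
\Phi(w,z)\neq0\qquad(|w|>1,\ \re z<0).
\end{equation}
It has \emph{order} $p\geq1$ if $w=1$ is a simple root of $\Phi(w,0)$ and $\Phi(e^z,z)=O(z^{p+1})$. The order of a method is a much stronger notion, as it refers to all nonlinear equations. Its definition is recalled in Section \ref{S:prelim}.

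The nonlinear counterpart of \eqref{Astable} is due to Burrage and Butcher \cite{BB80}. A method is \emph{algebraically stable} if there are a positive definite matrix $G$ and a nonnegative \emph{diagonal} matrix $D$ such that, with $Y$ and $x^+$ as in \eqref{GLM},
\begin{equation}\label{algstable}
\sQ(x,F):=x^\top Gx-(x^+)^\top Gx^++2Y^\top DF\geq0\qquad(x\in\BR^r,\ F\in\BR^s).
\end{equation}
Whenever $\langle f(u)-f(\tilde u),u-\tilde u\rangle\leq0$ for all $u,\tilde u$, this guarantees that the $G$-distance between two numerical solutions does not grow, whatever the step size. In particular \eqref{algstable} implies \eqref{Astable}.

An individual A-stable method need not be algebraically stable. Two classical theorems say that the converse is nevertheless true at the level of stability polynomials. Dahlquist \cite{D78} proved that the one-leg companion of an irreducible A-stable multistep method is G-stable; this is the case $s=1$. Hairer and T\"urke \cite{HT84} proved that an A-stable rational approximation of $e^z$ of order $p$ is the stability function of a B-stable Runge--Kutta method of order $p$; this is the case $r=1$. See also \cite[Sections IV.13 and V.6]{HW96}. The question arises whether the two theorems are instances of one statement.

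\smallskip
\emph{Is every A-stable polynomial of order $p$ the stability polynomial of an algebraically stable general linear method of order $p$?}
\smallskip

For $r,s\geq2$ this has, as far as we know, remained open. Butcher \cite{B87} characterized algebraic stability of a given method through non-autonomous linear test equations, but these see more of the method than $\Phi$. Particular algebraically stable methods have been constructed by Burrage \cite{Bu87}, using quadrature, and by Hewitt and Hill \cite{HH09,HH10}, using control theory. In these constructions $\Phi$ is an outcome and cannot be prescribed.

Here we answer the question for every $p$. Given $\Phi$, a method is built in three steps.
\begin{itemize}
\item[1.] By spectral factorization and completion to an inner matrix function, find matrices $A,U,B,V$ that satisfy \eqref{defPhi}, and \eqref{algstable} with $G=I$, $D=I$.
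\item[2.] Let $v(z)$ be an eigenvector of $M(z)$ for the eigenvalue near $1$. Find a real symmetric matrix $C$ such that $Y(z)=(I-zA)^{-1}Uv(z)$ agrees with $e^{zC}Y(0)$ up to degree $\lceil p/2\rceil-1$.
\item[3.] Take suitably scaled eigenvectors of $C$ as a new basis of the stage space $\BR^s$.
\end{itemize}
Step 1 rests on known results on determinantal representations, due to Kummert \cite{K89} and to Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW16}; for $r=1$ compare \cite{SW94}. It does not give accuracy, or even consistency, for nonlinear equations. We show that Steps 2 and 3 produce the full order $p$, and that Step 2 can always be carried out up to degree two. This leads to our first main result.

\begin{thm}\label{T:main}
Let $\Phi$ be an A-stable polynomial of type $(r,s)$ and order $p\leq6$. Then there is a general linear method with $r$ values and $s$ stages such that:
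\begin{itemize}
\item[\textup{(i)}] its stability polynomial is $\Phi$;
\item[\textup{(ii)}] it is algebraically stable, with $G=I$ and $D$ positive definite;
\item[\textup{(iii)}] it has order $p$.
\end{itemize}
\end{thm}

One may take for $r$ and $s$ the degrees of $\Phi$, and no smaller values are possible. The bound six has no analogue for Runge--Kutta methods. The next theorem shows that it is sharp already for $r=2$, and says what remains true beyond it.

\begin{thm}\label{T:high}
\textup{(i)} For every $p\geq7$ there is an irreducible A-stable polynomial $\Phi$ of order $p$, quadratic in $w$, with the following property. No algebraically stable method whose stability polynomial is $\Phi$, or $\Phi$ times a polynomial in $z$, has order $7$.

\textup{(ii)} Let $\Phi$ be an A-stable polynomial of type $(r,s)$ and of any order $p\geq1$. Then $\Phi^{p+1}$ is the stability polynomial of an algebraically stable method with $(p+1)r$ values and $(p+1)s$ stages that has order $p$ and stage order $p$.
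\end{thm}

Thus the amplification factors of any A-stable scheme can be reproduced by an algebraically stable method without loss of order. From order seven onwards it may be impossible to do so with the same multiplicities.

Four sections follow. Section \ref{S:prelim} fixes the terminology and derives an energy identity. Theorem \ref{T:main} is proved in Section \ref{S:main}, and Theorem \ref{T:high} in Section \ref{S:high}. The determinantal representation needed in Step 1 is treated in Section \ref{S:appendix}.

\section{Preliminaries}\label{S:prelim}

We write $\one$ for the column whose entries are all $1$, and $|\cdot|$ for the Euclidean norm. With $D$ as in \eqref{algstable} we put $d=D\one$. A function analytic near $0$ is called \emph{real} if its Taylor coefficients are real. In a power series in two variables $z,z'$, the symbol $O_k$ stands for terms of total degree at least $k$. Throughout, $r,s\geq1$, the function $f$ is smooth, and ``order $p$'' means order at least $p$. We set $\chi(\zeta)=(e^\zeta-1)/\zeta$.

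The order of a method is understood in the usual way, relative to a starting procedure; see \cite[Chapter 5]{B16}. The \emph{elementary differentials} $f_\tau$ are indexed by rooted trees $\tau$. The only one of order $|\tau|=1$ is $f$. The others are the expressions $f^{(m)}(f_{\tau_1},\ldots,f_{\tau_m})$, of order $1+|\tau_1|+\cdots+|\tau_m|$. A \emph{starting procedure} is a finite sum
\begin{equation}\label{start}
S_h(y)=v_0\,y+\sum_\tau h^{|\tau|}v_\tau\, f_\tau(y),\qquad Vv_0=v_0,\quad Uv_0=\one,
\end{equation}
in which $v_0,v_\tau\in\BR^r$ do not depend on $f$. The method has \emph{order} $p$ if there is a starting procedure such that, for every $f$ and every solution $y$, one step takes $S_h(y(t))$ to $S_h(y(t+h))+O(h^{p+1})$. It has \emph{stage order} $q$ if in this step $Y_i=y(t+c_ih)+O(h^{q+1})$, for certain real constants $c_i$.

Three classical facts will be used.
\begin{itemize}
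\item[(F1)] A matrix trigonometric polynomial $Q$ that is positive definite on the unit circle factors there as $E^*E$, where $E$ is a square matrix polynomial, invertible on the closed unit disc. The factor is unique if $E(0)$ is required to be positive definite. Hence it has real coefficients when $Q$ does. See \cite[Section 6.6]{RR85}.
\item[(F2)] Let $\Theta$ be a real rational square matrix function, analytic on the closed unit disc and unitary on the circle, and let the Blaschke product $\det\Theta$ have degree $s$. Then $\Theta(\xi)=\Theta_0+\xi\Theta_1(I_s-\xi\Theta_3)^{-1}\Theta_2$, where $\left[\begin{smallmatrix}\Theta_0&\Theta_1\\ \Theta_2&\Theta_3\end{smallmatrix}\right]$ is a real orthogonal matrix. See \cite[Chapter 14]{V93}.
\item[(F3)] The diagonal Pad\'e approximant of $e^t$ of degree $s$ is $P_0(t)/P_0(-t)$, where $P_0$ is real of degree exactly $s$, $P_0(0)=1$, and all zeros of $P_0$ have negative real part. See \cite[Sections IV.3 and IV.4]{HW96}.
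\end{itemize}

\begin{lem}\label{L:energy}
Assume that $A,U,B,V$ satisfy \eqref{algstable}. Let $p\geq1$, and let $v$ be real and analytic near $0$, with
\begin{equation}\label{defY}
M(z)v(z)=e^zv(z)+O(z^{p+1}).
\end{equation}
Put $Y(z)=(I-zA)^{-1}Uv(z)$. Then
\begin{align}
&v(0)^\top GV=v(0)^\top G,\qquad v(0)^\top GB=Y(0)^\top D,\label{left}\\
&Y(z')^\top DY(z)=\chi(z+z')\,v(z')^\top Gv(z)+O_p.\label{gram}
\end{align}
\end{lem}

We refer to $Y(z)$ as the \emph{stage function} of $v$.

\begin{proof}[\bf Proof.]
Write $\sQ(x,F)=|R(x,F)|^2$ with $R$ a real linear map, and put $\varrho(z)=R(v(z),zY(z))$. For $x=v(z)$ and $F=zY(z)$, formula \eqref{GLM} gives $Y=Y(z)$ and $x^+=M(z)v(z)$. Polarizing $\sQ$ and using \eqref{defY} we get
\[
\varrho(z')^\top\varrho(z)=(1-e^{z+z'})\,v(z')^\top Gv(z)+(z+z')\,Y(z')^\top DY(z)+O_{p+1}.
\]
For imaginary $z$ and $z'=\bar z=-z$ this reads $|\varrho(z)|^2=O(|z|^{p+1})$. So $\varrho$ vanishes at $0$ to order at least $(p+1)/2$, and the left hand side is $O_{p+1}$. Division by $z+z'$ gives \eqref{gram}. Since $R(v(0),0)=\varrho(0)=0$ and $Vv(0)=v(0)$, polarization also yields
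\[
v(0)^\top G(x-Vx-BF)+Y(0)^\top DF=0
\]
for all $x$ and $F$, which is \eqref{left}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

A quadruple $(A,U,B,V)$ will be called \emph{passive} if \eqref{algstable} holds with $G=I$ and $D=I$. Our first result carries out Step 1.

\begin{prop}\label{P:passive}
Every A-stable polynomial $\Phi$ of type $(r,s)$ is given by \eqref{defPhi} for a passive quadruple with $r$ values and $s$ stages.
\end{prop}

\begin{proof}[\bf Proof.]
For a real constant $c\neq0$ consider the real polynomial
\[
\rho(\lambda,\xi)=c\,\lambda^r(1+\xi)^s\,\Phi\Big(\frac1\lambda,\frac{\xi-1}{\xi+1}\Big).
\]
By \eqref{Astable} it has no zeros with $0<|\lambda|<1$ and $|\xi|<1$. As $\rho(0,1)=2^sc\neq0$, Hurwitz's theorem excludes zeros with $\lambda=0$ and $|\xi|<1$ as well. Choose $c$ so that $\rho(0,0)=1$. Lemma \ref{L:det} provides a real contraction $L=[L_{ij}]_{i,j=1,2}$ on $\BR^r\oplus\BR^s$ with $\rho=\det(I-L\diag(\lambda I_r,\xi I_s))$. In particular $\det(I-L_{22})=2^sc\neq0$. Define
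\begin{align*}
A&=(I-L_{22})^{-1}(I+L_{22}),& U&=\sqrt2\,(I-L_{22})^{-1}L_{21},\\
B&=L_{12}(I+A)/\sqrt2,& V&=L_{11}+L_{12}U/\sqrt2 .
\end{align*}
With these matrices \eqref{GLM} is equivalent to
\[
L\begin{bmatrix}x\\ (Y+F)/\sqrt2\end{bmatrix}=\begin{bmatrix}x^+\\ (Y-F)/\sqrt2\end{bmatrix}.
\]
Since $L$ is a contraction, $|x^+|^2-|x|^2\leq2Y^\top F$. So the quadruple is passive.

Now put $\xi=(1+z)/(1-z)$. If $F=zY$, then $Y+F=\xi(Y-F)$. It follows that $M(z)=L_{11}+\xi L_{12}(I-\xi L_{22})^{-1}L_{21}$, and thus
\[
\det(wI-M(z))=\frac{w^r\rho(1/w,\xi)}{\det(I-\xi L_{22})},\qquad
\det(I-zA)=\frac{(1-z)^s\det(I-\xi L_{22})}{2^sc}.
\]
Because $(1-z)(1+\xi)=2$, the product of these expressions is $\Phi(w,z)$.
\end{proof}

The next two lemmas deal with Steps 2 and 3.

\begin{lem}\label{L:two}
Let $(A,U,B,V)$ be passive, and let $v$ be as in Lemma \ref{L:energy}, with $p\geq3$ and $|v(0)|=1$. Then $v$ can be multiplied by a real scalar analytic function with value $1$ at $0$ in such a way that
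\[
Y(z)=e^{zC}Y(0)+O(z^3)
\]
for some real symmetric matrix $C$.
\end{lem}

\begin{proof}[\bf Proof.]
Put $y_0=Y(0)$. By \eqref{gram} we have $|y_0|=1$. Dividing $v$ by $y_0^\top Y(z)$, we may assume that $Y(z)=y_0+zy_1+z^2y_2+\cdots$ with $y_1$ and $y_2$ orthogonal to $y_0$. Take logarithms in \eqref{gram} and compare the coefficients of $zz'$. This gives
\[
m:=|y_1|^2=\tfrac1{12}+|v'(0)|^2-(v(0)^\top v'(0))^2\geq\tfrac1{12}.
\]
So $y_0$ and $y_1$ are linearly independent, and we can define $C$ on their span by
\[
Cy_0=y_1\ands Cy_1=2y_2+my_0 .
\]
Since $y_1^\top Cy_0=m=y_0^\top Cy_1$, this map extends to a symmetric matrix on $\BR^s$. We have $e^{zC}y_0=(1+mz^2/2)Y(z)+O(z^3)$. It remains to multiply $v$ by $1+mz^2/2$.
\end{proof}

\begin{lem}\label{L:basis}
Let $(A,U,B,V)$ be passive, and let $v$ be as in Lemma \ref{L:energy}, with $|v(0)|=1$. Assume $Y(z)=e^{zC}Y(0)+O(z^{q+1})$, where $q\geq0$ and $C$ is real symmetric. Then there is a real invertible matrix $T$ such that the method $(T^{-1}AT,T^{-1}U,BT,V)$ is algebraically stable with $G=I$ and $D$ positive definite, $d^\top\one=1$, and the new stage function of $v$ satisfies
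\begin{equation}\label{linstage}
Y_i(z)=e^{c_iz}+O(z^{q+1})\qquad(i=1,\ldots,s)
\end{equation}
with real $c_i$. The function $M$ and the stability polynomial are unchanged.
\end{lem}

\begin{proof}[\bf Proof.]
Again $|Y(0)|=1$. Let $\mathcal K$ be the span of the vectors $C^kY(0)$, $k\geq0$. On $\mathcal K^\perp$ redefine $C$ as $\gamma I$, where $\gamma$ is an eigenvalue of $C|_{\mathcal K}$. This does not affect $e^{zC}Y(0)$, and now no eigenspace of $C$ is orthogonal to $Y(0)$. Hence there is an orthonormal basis $u_1,\ldots,u_s$ with $Cu_i=c_iu_i$ and $\delta_i:=u_i^\top Y(0)>0$ for all $i$. Let $T$ have the columns $\delta_iu_i$. Then $T\one=Y(0)$ and $T^{-1}CT=\diag(c_i)$. The new stage function is $T^{-1}Y(z)$, so \eqref{linstage} holds. Substituting $TY$ and $TF$ for $Y$ and $F$ in the passivity inequality gives \eqref{algstable} with $D=T^\top T=\diag(\delta_i^2)$, and $\sum\delta_i^2=1$. The last statement is clear.
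\end{proof}

So far only linear equations have been considered. The following proposition shows that algebraic stability supplies all remaining order conditions. It takes the place of the simplifying assumptions of Runge--Kutta theory.

\begin{prop}\label{P:order}
Consider a method that is algebraically stable with $G=I$ and $d^\top\one=1$, and whose stability polynomial has order $p$. Let $w(z)$ be the eigenvalue of $M(z)$ near $1$, and let $v(z)$ be a real analytic eigenvector for it, with $|v(0)|=1$. If \eqref{linstage} holds with $q=\lceil p/2\rceil-1$, then the method has order $p$.
\end{prop}

\begin{proof}[\bf Proof.]
Note that $2q+1\leq p\leq2q+2$. Put $v_0=v(0)$ and $C=\diag(c_i)$, so that $Vv_0=v_0$ and $Uv_0=\one$. By \eqref{left}, the spectral projection of $V$ for its simple eigenvalue $1$ is $v_0v_0^\top$, and $v_0^\top B=d^\top$. Therefore
\begin{align}
(e^\zeta I-V)^{-1}Be^{\zeta C}&=\zeta^{-1}v_0d^\top+N(\zeta),\label{defN}\\
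K(\zeta):=e^{-\zeta C}\big(A+U(e^\zeta I-V)^{-1}B\big)e^{\zeta C}&=\zeta^{-1}\one d^\top+K_0(\zeta),\label{defK}
\end{align}
where $N$ and $K_0$ are real and analytic near $0$.

\smallskip\noindent\emph{Part 1.} We show that
\begin{equation}\label{three}
K_0(\zeta)\one=O(\zeta^q),\qquad d^\top K_0(\zeta)=O(\zeta^q),\qquad d^\top K_0(\zeta)\one=O(\zeta^{p-1}).
\end{equation}
Since $w(z)=e^z+O(z^{p+1})$, the equation $w(z)=e^\zeta$ has an analytic solution $z=z(\zeta)=\zeta+O(\zeta^{p+1})$, and $1/z=1/\zeta+O(\zeta^{p-1})$. Let $u(\zeta)$ be the multiple of $e^{-\zeta C}Y(z(\zeta))$ with $d^\top u=1$. By \eqref{linstage}, $u=\one+O(\zeta^{q+1})$. From $Y=Uv+zAY$ and $(wI-V)v=zBY$ we obtain $Ku=u/z$, that is,
\begin{equation}\label{K0u}
K_0u=\zeta^{-1}(u-\one)+O(\zeta^{p-1}).
\end{equation}
This gives the first relation in \eqref{three}.

Let $\zeta\neq0$ be small and imaginary. For $F\in\BC^s$ and $x=(e^\zeta I-V)^{-1}BF$ we have $x^+=e^\zeta x$. Moreover, $e^{\zeta C}$ is unitary and commutes with $D$. Hence \eqref{algstable}, applied to real and imaginary parts, shows that
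\[
\Psi:=DK+K^*D=DK_0+K_0^*D
\]
is positive semidefinite. The singular terms cancel because $D\one d^\top=dd^\top$, so $\Psi$ is bounded. Consequently
\[
|\Psi u|^2\leq\|\Psi\|\,u^*\Psi u=2\|\Psi\|\re(1/z)\,u^*Du=O(|\zeta|^{p-1})=O(|\zeta|^{2q}).
\]
Thus $K_0^*d=\Psi\one-DK_0\one=O(|\zeta|^q)$ on the imaginary axis. By analyticity the second relation in \eqref{three} follows. Finally, \eqref{K0u} and $d^\top(u-\one)=0$ yield
\[
d^\top K_0\one=d^\top K_0u-d^\top K_0(u-\one)=O(\zeta^{p-1})+O(\zeta^{2q+1})=O(\zeta^{p-1}).
\]

\smallskip\noindent\emph{Part 2.} Let $y(t)$ solve $y'=f(y)$, and write $\partial=d/dt$. We use formal power series in $h$ whose coefficient of $h^k$, for $k\geq1$, is a linear combination, independent of $f$, of the $f_\tau(y(t))$ with $|\tau|=k$. The operator $h\partial$ preserves this class. If $\Delta$ is such a series without constant term, then so is $hf(y+\Delta)$. Hence the equations
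\[
\Delta=K_0(h\partial)H,\qquad H_i=hf(y+\Delta_i)\quad(i=1,\ldots,s)
\]
determine recursively two columns $\Delta$ and $H$ of such series. We have $H=\one hy'+\widetilde H$, where $\widetilde H$ vanishes to higher order in $h$ than $\Delta$. The first relation in \eqref{three} therefore gives $\Delta=O(h^{q+1})$ and $\widetilde H=O(h^{q+2})$. The other two give
\[
d^\top\Delta=d^\top K_0(h\partial)\one\,hy'+d^\top K_0(h\partial)\widetilde H=O(h^p)+O(h^{2q+2})=O(h^p).
\]
Expanding $f$ around $y$ we conclude that
\begin{equation}\label{mean}
d^\top H=hf(y)+hf'(y)\,d^\top\Delta+O(h^{2q+3})=hy'+O(h^{p+1}).
\end{equation}

Now define the series
\[
x=v_0y+N(h\partial)H,\qquad Z=e^{h\partial C}(\one y+\Delta),\qquad F=e^{h\partial C}H .
\]
As $e^{c_ih\partial}$ is the formal shift of $t$ by $c_ih$, we have $F_i=hf(Z_i)$. Formulas \eqref{defN} and \eqref{defK} imply
\begin{align*}
(e^\zeta I-V)N(\zeta)&=Be^{\zeta C}-\chi(\zeta)v_0d^\top,\\
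UN(\zeta)+Ae^{\zeta C}&=e^{\zeta C}K_0(\zeta)+C\chi(\zeta C)\one d^\top .
\end{align*}
Substitute $\zeta=h\partial$ and apply both identities to $H$. By \eqref{mean},
\begin{align*}
e^{h\partial}x-Vx-BF&=v_0\,\chi(h\partial)(hy'-d^\top H)=O(h^{p+1}),\\
Z-Ux-AF&=C\chi(h\partial C)\one\,(hy'-d^\top H)=O(h^{p+1}).
\end{align*}
Truncating $x$ after the term $h^p$ defines a starting procedure $S_h$. By the second line, the truncation of $Z$ satisfies the stage equations for the input $S_h(y(t))$ up to $O(h^{p+1})$. For small $h$ these equations are a fixed point problem for a strict contraction, so the true stages differ from $Z$ by $O(h^{p+1})$. The first line then shows that the output is $S_h(y(t+h))+O(h^{p+1})$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:main}.]
Take the passive quadruple from Proposition \ref{P:passive}. Since $1$ is a simple eigenvalue of $V=M(0)$, there is a real analytic eigenvector $v(z)$ for the eigenvalue $w(z)=e^z+O(z^{p+1})$, with $|v(0)|=1$. Put $q=\lceil p/2\rceil-1$. If $p\leq2$, then $q=0$ and the hypothesis of Lemma \ref{L:basis} holds with $C=0$. If $3\leq p\leq6$, then $q\leq2$ and, by Lemma \ref{L:two}, it holds after rescaling $v$. The method obtained from Lemma \ref{L:basis} satisfies (i) and (ii), and Proposition \ref{P:order} gives (iii).
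\end{proof}

\section{The case where the order exceeds six}\label{S:high}

In this section we prove Theorem \ref{T:high}. We first show that Step 2 cannot be avoided. For Runge--Kutta methods the corresponding fact goes back to Hairer \cite{H80}; see \cite[Section IV.13]{HW96}.

For the equation $y'=\lambda y$, a starting procedure \eqref{start} takes the form $S_h(y)=v(h\lambda)y$, with $v$ a real polynomial and $v(0)=v_0$. If the method has order $p$ relative to $S_h$, then $v$ satisfies \eqref{defY}.

\begin{prop}\label{P:necessary}
Assume that an algebraically stable method has order $p$, and let $Y(z)$ be the stage function of the polynomial $v$ just defined. Then, for each $i$ with $d_i>0$, there is a real $c_i$ such that $Y_i(z)=e^{c_iz}+O(z^{\lceil p/2\rceil})$.
\end{prop}

\begin{proof}[\bf Proof.]
Let $\lambda_1,\ldots,\lambda_k$ be complex numbers with sum zero. On $\BC^{k+1}=\BR^{2k+2}$ consider the system
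\[
y_0'=y_1y_2\cdots y_k,\qquad y_j'=\lambda_jy_j\quad(j=1,\ldots,k),
\]
and its solution $y_0=t$, $y_j=e^{\lambda_jt}$. By induction on $|\tau|$, the $j$-th component of $f_\tau$ is a constant multiple of $y_j$ for $j\geq1$, and of $y_1\cdots y_k$ for $j=0$. This product equals $1$ along the solution. So the component of $S_h(y(t))$ with index $0$ is $v_0t+\sigma(h)$, with $\sigma(h)$ independent of $t$. In the step from $t=0$, the $j$-th component of the $i$-th stage is $Y_i(h\lambda_j)$ for $j\geq1$. Order $p$ therefore gives
\[
V\sigma(h)+hB\Big[\prod_{j=1}^kY_i(h\lambda_j)\Big]_{i=1}^s=v_0h+\sigma(h)+O(h^{p+1}).
\]
Multiply on the left by $v_0^\top G$. By \eqref{left} and $Y(0)=\one$,
\begin{equation}\label{products}
\sum_id_i\prod_{j=1}^kY_i(h\lambda_j)=v_0^\top Gv_0+O(h^p).
\end{equation}
In particular $\sum d_i=v_0^\top Gv_0$.

Let $m\geq2$ and $2m<p$. Put $X_i(h)=\prod_{\omega^m=1}Y_i(\omega h)$, which is real for real $h$. Apply \eqref{products} to the list of $m$-th roots of unity, and also to this list taken twice. The result is $\sum d_i(X_i(h)-1)^2=O(h^p)$. Writing $\log Y_i(z)=\sum_{l\geq1}a_{il}z^l$, we have $X_i(h)-1=ma_{im}h^m+O(h^{2m})$. Hence $\sum d_ia_{im}^2=0$. The claim follows with $c_i=a_{i1}$.
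\end{proof}

Next we construct a polynomial whose two roots meet so often on the imaginary axis that $M(z)$ has almost no freedom.

\begin{lem}\label{L:example}
For every odd $s\geq3$ there is an irreducible A-stable polynomial
\begin{equation}\label{exPhi}
\Phi(w,z)=a(z)w^2-b(z)w-a(-z)
\end{equation}
of type $(2,s)$ and order $2s$, whose two roots coincide at $s-1$ distinct nonzero imaginary points $\pm z_1,\ldots,\pm z_{(s-1)/2}$.
\end{lem}

\begin{proof}[\bf Proof.]
For $\eps\geq0$ let $\kappa(t)=t/(1+\eps^2t^2)$. We look for a real polynomial $P$ of degree at most $s$, with $P(0)=1$ and
\[
P(t)e^{-\kappa(t)/2}-P(-t)e^{\kappa(t)/2}=O(t^{2s+1}).
\]
The left hand side is odd, so these are $s$ linear equations in $s$ unknowns. For $\eps=0$, uniqueness of Pad\'e approximants and (F3) show that $P_0$ is the only solution. Hence for small $\eps>0$ there is a unique solution $P$, which tends to $P_0$ as $\eps\to0$. In particular $P(t)=\prod_{j=1}^s(1+t/\alpha_j)$ with $\re\alpha_j>0$. The function $W(t)=P(t)/P(-t)$ has modulus less than one for $\re t<0$ and modulus one for $\re t=0$. Also
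\[
W(t)=e^{\kappa(t)}+O(t^{2s+1})\ands W(\infty)=-1 .
\]

For $z\neq0$ the equation $\kappa(t)=z$ has two solutions $t$ and $\hat t$, counted with multiplicity, where $t\hat t=\eps^{-2}$ and $t+\hat t=\eps^{-2}z^{-1}$. Since $1/z=1/t+\eps^2t$, their real parts have the same sign as $\re z$. Define
\[
\Phi(w,z)=\prod_{j=1}^s(-\alpha_j\eps^2z)\cdot\big(P(-t)w-P(t)\big)\big(P(-\hat t)w-P(\hat t)\big).
\]
The product of the last two factors is symmetric in $t,\hat t$, and so it is a polynomial of degree at most $s$ in $1/z$. Thus $\Phi$ is a real polynomial of degree at most $s$ in $z$. The identity
\[
-\alpha\eps^2z\,(1-t/\alpha)(1-\hat t/\alpha)=1-z(\alpha^{-1}+\eps^2\alpha),
\]
used for $\alpha=\pm\alpha_j$, shows that $\Phi$ has the form \eqref{exPhi} with $a(z)=\prod_j\big(1-z(\alpha_j^{-1}+\eps^2\alpha_j)\big)$. All zeros of $a$ have positive real part, and the roots of $\Phi$ are $W(t)$ and $W(\hat t)$. It follows that $\Phi$ is A-stable, that $\Phi(w,0)=w^2-1$, and that $\Phi$ has order $2s$.

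The polynomials $a(z)$ and $a(-z)$ are coprime. So, if $\Phi$ were reducible, its roots would be rational in $z$. Then $W$ would be a rational function of $\kappa$, contradicting $W(0)\neq W(\infty)$.

Finally, the argument of $P_0(i\eta)/P_0(-i\eta)$ increases from $0$ to $s\pi$ as $\eta$ goes from $0$ to $\infty$. Fix $\eta_0$ at which it exceeds $(s-2)\pi$. For $t=i\eta$ with $0\leq\eta\leq\eta_0$, the unimodular function $W(t)/W(\hat t)$ converges uniformly to $-P_0(t)/P_0(-t)$ as $\eps\to0$. For small $\eps$, it thus takes the value $1$ at $(s-1)/2$ distinct points $\eta_j\in(0,\eta_0)$, and $\kappa$ is injective on $[0,i\eta_0]$. Put $z_j=\kappa(i\eta_j)$. The two roots coincide at $z_j$, and also at $\bar z_j=-z_j$ because $\Phi$ is real.
\end{proof}

\begin{lem}\label{L:rigid}
Consider an algebraically stable method whose stability polynomial is the product of the polynomial in Lemma \ref{L:example} and a polynomial in $z$. Then $r=2$. In a suitable basis of $\BR^2$ we have $G=I$ and $V=\diag(1,-1)$, and the eigenvalue of $M(z)$ near $1$ has the eigenvector $[\,1\ \ \psi(z)\,]^\top$, where
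\begin{equation}\label{psi}
\psi(z)=\beta z+\beta^3z^3+O(z^5),\qquad\beta\in\BR\setminus\{0\}.
\end{equation}
\end{lem}

\begin{proof}[\bf Proof.]
By \eqref{defPhi} we have $r=2$ and $\det(wI-M(z))=\Phi(w,z)/a(z)$. Choose a basis in which $G=I$. By \eqref{algstable}, $M(z)$ is a contraction for all but finitely many $z$ with $\re z\leq0$. So the rational function $M$ has no poles in the closed left half plane, nor at infinity. Its determinant $-a(-z)/a(z)$ is unimodular on the imaginary axis, and hence $M$ is unitary there. Thus $M(-z)^\top M(z)=I$, and Cramer's rule gives
\[
a(z)M(z)=-a(-z)\operatorname{adj}M(-z)^\top .
\]
The right hand side has no poles in the closed right half plane. We conclude that $aM$ is a matrix polynomial of degree at most $s$.

At the points $\pm z_j$ the matrix $M$ is unitary with a double eigenvalue, so it is a multiple of the identity. With $\Pi(z)=\prod_j(1-z^2/z_j^2)$, a real polynomial of degree $s-1$, it follows that
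\[
a(z)\big(M(z)-\tfrac12\tr M(z)\,I\big)=\Pi(z)(N_0+zN_1),
\]
where $N_0$ and $N_1$ are real matrices of trace zero. Here $N_0=V$ is orthogonal with eigenvalues $\pm1$. After an orthogonal change of basis, $N_0=\diag(1,-1)$.

The matrix $N_0+zN_1$ is normal for imaginary $z$. Comparing powers of $z$, we see that $N_1+N_1^\top$ commutes with $N_0$ and that $N_1$ is normal. The first condition gives
\[
N_1=\begin{bmatrix}\alpha&-2\beta\\ 2\beta&-\alpha\end{bmatrix},
\]
and the second gives $\alpha\beta=0$. If $\beta=0$, then $M$ is diagonal and $\Phi$ is reducible. Hence $\beta\neq0$ and $\alpha=0$. The eigenvalue of $N_0+zN_1$ near $1$ is $\sqrt{1-4\beta^2z^2}$. It has the eigenvector $[\,1\ \ \psi\,]^\top$ with $\psi=2\beta z/(1+\sqrt{1-4\beta^2z^2})$, and \eqref{psi} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T:high}.]
(i) Choose an odd $s$ with $2s\geq p$, and take $\Phi$ from Lemma \ref{L:example}. Suppose that a method as in Lemma \ref{L:rigid} has order $7$. Use the basis of that lemma, and let $v$ and $Y$ be as in Proposition \ref{P:necessary}. We compute modulo the ideal generated by $z^4$ and $z'^4$, which contains all terms $O_7$. By Proposition \ref{P:necessary} and \eqref{gram},
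\[
\chi(z+z')\,v(z')^\top v(z)\equiv Y(z')^\top DY(z)\equiv\sum_id_ie^{c_i(z+z')} .
\]
The constant term is $|v_0|^2>0$. So $\log(v(z')^\top v(z))$ is congruent to a power series in $z+z'$. Its coefficients of $z^3z'$ and $z^2z'^2$ are therefore $4\gamma$ and $6\gamma$, for some real $\gamma$.

On the other hand, the second eigenvalue of $M(z)$ is close to $-1$. Hence \eqref{defY} forces $v=\varphi\cdot[\,1\ \ \psi\,]^\top+O(z^8)$ with $\varphi$ scalar. The factor $\varphi(z)\varphi(z')$ contributes no mixed terms to the logarithm. By \eqref{psi},
\[
\log\big(1+\psi(z)\psi(z')\big)=\beta^2zz'+\beta^4(z^3z'+zz'^3)-\tfrac12\beta^4z^2z'^2+O_6 .
\]
Thus $4\gamma=\beta^4$ and $6\gamma=-\beta^4/2$. This is impossible, since $\beta\neq0$.

\smallskip
(ii) Take the passive quadruple from Proposition \ref{P:passive}, and a real analytic eigenvector $v$ for the eigenvalue near $1$, with $|v(0)|=1$. Let $Y$ be its stage function and put $k(z,z')=Y(z')^\top Y(z)$. By \eqref{gram}, $k(0,0)=1$. For $\sigma>0$ let $\mu_0,\mu_1,\ldots$ be the moments of the normal distribution with mean $0$ and variance $\sigma^2$, so that
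\[
g_\sigma(z,z'):=e^{\sigma^2(z+z')^2/2}=\sum_{j,l\geq0}\frac{\mu_{j+l}}{j!\,l!}\,z^jz'^l .
\]
Let $H_\sigma$ be the real symmetric matrix formed by the coefficients of $z^jz'^l$ in $g_\sigma/k$, for $0\leq j,l\leq p$. Replacing $(z,z')$ by $(z/\sigma,z'/\sigma)$ changes $H_\sigma$ by a diagonal congruence. As $\sigma\to\infty$ the resulting matrix tends to the coefficient matrix of $g_1$, which is positive definite. Fix $\sigma$ so large that $H_\sigma$ is positive definite. Then $H_\sigma$ is the Gram matrix of vectors $\phi_0,\ldots,\phi_p\in\BR^{p+1}$. Put $\phi(z)=\sum\phi_jz^j$.

The direct sum of $p+1$ copies of the quadruple is passive, and its stability polynomial is $\Phi^{p+1}$. For this sum, $\hat v=\phi\otimes v$ satisfies \eqref{defY} and $|\hat v(0)|=1$. The stage function of $\hat v$ is $\phi\otimes Y=\sum\hat y_jz^j$. By construction,
\[
\hat y_j^\top\hat y_l=\frac{\mu_{j+l}}{j!\,l!}\qquad(0\leq j,l\leq p).
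\]
Gaussian quadrature with $p+1$ nodes provides a real diagonal matrix $C_0$ and a vector $u\in\BR^{p+1}$ with $u^\top C_0^ju=\mu_j$ for $j\leq2p$. The vectors $C_0^ju/j!$, $0\leq j\leq p$, form a basis of $\BR^{p+1}$ with the same Gram matrix as the $\hat y_j$. So there is an isometry $J$ with $JC_0^ju/j!=\hat y_j$. The hypothesis of Lemma \ref{L:basis} now holds with $C=JC_0J^\top$ and $q=p$.

Let $(A,U,B,V)$ denote the algebraically stable method given by that lemma, and write $e^{cz}$ for the column with entries $e^{c_iz}$. By \eqref{defY} and \eqref{linstage},
\[
e^{cz}=U\hat v(z)+zAe^{cz}+O(z^{p+1}),\qquad e^z\hat v(z)=V\hat v(z)+zBe^{cz}+O(z^{p+1}).
\]
These are the well-known conditions for order and stage order $p$, cf.\ \cite[Chapter 5]{B16}. Indeed, let $\hat v_j$ be the Taylor coefficients of $\hat v$, and use the starting procedure $S_h(y(t))=\sum_{j\leq p}\hat v_jh^jy^{(j)}(t)$. Substitute $h\,d/dt$ for $z$ and apply both relations to $y(t)$. The first says that the vectors $y(t+c_ih)$ satisfy the stage equations up to $O(h^{p+1})$. The second then says that the output is $S_h(y(t+h))+O(h^{p+1})$.
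\end{proof}

\begin{remark}
Part (i) permits any number of stages, but keeps the number of values fixed. We do not know whether $\Phi^{p+1}$ in part (ii) can be replaced by $w^k\Phi$ for some $k$. Note also that neither theorem prescribes the structure of $A$; in general the methods obtained are fully implicit.
\end{remark}

\begin{example}
The polynomial in Theorem \ref{T:main} need not come from a method of the form \eqref{GLM}. Enright's two-step second derivative formula \cite{E74} is A-stable of order four, and its characteristic polynomial is
\[
\Phi(w,z)=\Big(1-\frac{29}{48}z+\frac18z^2\Big)w^2-\Big(1+\frac5{12}z\Big)w+\frac1{48}z .
\]
By Theorem \ref{T:main}, the same amplification factors belong to an algebraically stable method of order four with two values and two stages, whose steps use no derivatives of $f$.
\end{example}

\section{Appendix}\label{S:appendix}

With a complex matrix $L$, the following result is proved in \cite{GKVW16}. We need $L$ to be real, and therefore include a proof. The argument is that of Kummert \cite{K89}; see also the exposition by Knese \cite{Kn21}.

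\begin{lem}\label{L:det}
Let $\rho(\lambda,\xi)$ be a real polynomial of degree at most $r$ in $\lambda$ and at most $s$ in $\xi$. Assume that $\rho(0,0)=1$ and that $\rho$ has no zeros with $|\lambda|<1$, $|\xi|<1$. Then there is a real contraction $L$ of size $r+s$ such that
\[
\rho(\lambda,\xi)=\det\big(I-L\diag(\lambda I_r,\xi I_s)\big).
\]
\end{lem}

\begin{proof}[\bf Proof.]
The real contractions of size $r+s$ form a compact set. So it suffices to treat $\rho(\theta\lambda,\theta\xi)$ for $0<\theta<1$, and we may assume that $\rho$ has no zeros in the closed bidisc. Write $\rho=\sum_{j=0}^r\rho_j(\xi)\lambda^j$, and put
\[
\tilde\rho(\lambda,\xi)=\lambda^r\xi^s\rho(1/\lambda,1/\xi)=\sum_{j=0}^r\tilde\rho_j(\xi)\lambda^j,\qquad
\Lambda(\lambda)=[\,1\ \ \lambda\ \cdots\ \lambda^{r-1}\,]^\top .
\]
For $|\xi|=1$ the function $\tilde\rho/\rho$ is a Blaschke product in $\lambda$ of degree $r$. By the Schur--Cohn criterion,
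\begin{equation}\label{SC}
\rho(\lambda,\xi)\overline{\rho(\nu,\xi)}-\tilde\rho(\lambda,\xi)\overline{\tilde\rho(\nu,\xi)}
=(1-\lambda\bar\nu)\,\Lambda(\nu)^*Q(\xi)\Lambda(\lambda)
\end{equation}
with $Q(\xi)$ positive definite. The entries of $Q$ are trigonometric polynomials with real coefficients. Factor $Q=E^*E$ as in (F1), with $E$ real, and form the matrices
\[
X_1=\begin{bmatrix}\rho_0&[\,\rho_1\ \cdots\ \rho_r\,]\\ 0&E\end{bmatrix}\ands
X_2=\begin{bmatrix}[\,\tilde\rho_0\ \cdots\ \tilde\rho_{r-1}\,]&\tilde\rho_r\\ E&0\end{bmatrix}.
\]
They map $[\,1\ \ \lambda\ \cdots\ \lambda^r\,]^\top$ to the columns $(\rho,\lambda E\Lambda)$ and $(\tilde\rho,E\Lambda)$, respectively. Thus \eqref{SC} says that $X_1^*X_1=X_2^*X_2$ on the unit circle. The real rational function $\Theta=X_2X_1^{-1}$ is therefore analytic on the closed disc and unitary on the circle. Its determinant is $\pm\tilde\rho_r/\rho_0$, where $\tilde\rho_r(\xi)=\xi^s\rho_0(1/\xi)$. This is a Blaschke product of degree $s$, so $\Theta$ has a realization as in (F2).

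The function
\[
\det(I-\xi\Theta_3)\det\Theta(\xi)=\det\begin{bmatrix}\Theta_0&\Theta_1\\ -\xi\Theta_2&I-\xi\Theta_3\end{bmatrix}
\]
is a polynomial of degree at most $s$. Since $\tilde\rho_r$ has degree $s$ and is coprime to $\rho_0$, it follows that $\det(I-\xi\Theta_3)=\rho_0(\xi)$.

Let $L$ be the contraction obtained by deleting the first row and the first column of the orthogonal matrix in (F2). Taking a Schur complement we get
\begin{align*}
\det\big(I-L\diag(\lambda I_r,\xi I_s)\big)
&=\rho_0\det\big(I-\diag(0,\lambda I_r)\Theta\big)\\
&=\det\big(X_1-\diag(0,\lambda I_r)X_2\big)/\det E\\
&=\det\begin{bmatrix}\rho_0&\rho_1&\cdots&\rho_r\\ -\lambda&1&&\\ &\ddots&\ddots&\\ &&-\lambda&1\end{bmatrix}=\rho(\lambda,\xi).
\end{align*}
This is the required representation.
\end{proof}

\end{document}
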